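# Drifter dispersion in a chaotic sea: limit statistics and exact finite-scale laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the separation of drifter pairs in smooth two-dimensional incompressible flows that are periodic or quasi-periodic in time. Data and simulations suggest that the Finite-Scale Lyapunov Exponent (FSLE) and the Lagrangian Structure Function (LSF) are intrinsic properties of a flow at a given scale. We prove this for chaotic seas of positive area, without assuming noise or uniform hyperbolicity. As the initial separation tends to zero, doubling times and crossing velocities at a fixed finite scale converge in law to a limit independent of the deployment. The convergence always holds on average over the logarithm of the initial separation, and it holds without averaging unless the stretching is arithmetic. The limit is a model with no adjustable parameters, made of pairs lying on one unstable manifold. It gives an exact formula for the FSLE and an exact relation between FSLE and LSF. We also show why fixed-time statistics behave differently: in the non-arithmetic case, at most times, the fraction of pairs in transit between two given scales tends to zero.

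## 1. Introduction

The rate at which neighbouring parcels of water move apart controls the spreading of pollutants and nutrients. It also provides a direct test of circulation models, since it can be measured with surface drifters. In a first approximation a drifter obeys

$$\frac{dx}{dt}=u(x,t),\qquad u=(-\partial_2\Psi,\ \partial_1\Psi),\qquad x\in\mathbb R^2, \tag{1}$$

and even simple stream functions $\Psi$ produce chaotic trajectories (Ottino, 1989).

In a small basin, pairs feel the boundaries before a diffusive regime can develop. Lacorata, Aurell and Vulpiani (2001) therefore analyzed Adriatic drifters with two indicators defined at a fixed separation $\delta$: the FSLE $\lambda(\delta)$ (Aurell et al., 1997; Artale et al., 1997) and the LSF $\nu(\delta)$. Their kinematic model reproduced both indicators, but not the relative dispersion as a function of time. They concluded that FSLE and LSF describe the flow itself, whereas relative dispersion is distorted by the initial conditions and by the mixing of different regimes. They related the two indicators by the dimensional estimate $\nu\sim\delta\lambda(\delta)$.

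The support for these conclusions is still empirical or heuristic (Cencini and Vulpiani, 2013; Valadão et al., 2026). The exact results known to us concern other settings. Boffetta and Sokolov (2002) computed doubling times for Richardson's diffusion equation. Baxendale and Stroock (1988) estimated exit times of close pairs in non-degenerate stochastic flows. Karrasch and Haller (2013) let the initial separation $\delta_0$ tend to zero at a fixed amplification ratio, so that the dynamics becomes linear. Meunier and LaCasce (2021) recast the FSLE as a conditional average of instantaneous growth rates. None of these works shows that, in a deterministic flow, the statistics at a finite scale forget the deployment. In such a flow no noise erases the memory of the release, hyperbolicity is not uniform, and the linearized equations do not apply at finite $\delta$.

In this paper we keep $\delta$ fixed and let $\delta_0\to0$. We establish the limit and compute it. For the FSLE with amplification ratio $r$ we obtain

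$$\lambda(\delta)=\lambda\,\frac{\ln r}{L(\delta)}, \tag{2}$$

where $\lambda$ is the Lyapunov exponent and $L(\delta)$ is an explicit logarithmic length of the unstable manifolds. We also turn the dimensional estimate into an identity, and prove a precise version of the distortion of relative dispersion.

Several tools are borrowed. The counting in section 3 is of the type introduced by Kac (1947). The dilations of section 4 form the Mackey range of the stretching cocycle, a relative of the scenery flow of Bedford and Fisher (1997). Their mixing is studied with Coudène's (2007) version of the Hopf argument. Alternatives between mixing and lattice behavior are familiar from renewal theory (Kesten, 1974; Lalley, 1989) and from suspension flows (Ledrappier et al., 2016). The last step uses the Fourier approach to cocycles of Moore and Schmidt (1980).

Section 2 specifies the flows, the deployments and the indicators. Section 3 constructs the model and derives its exact laws. Section 4 proves that real pairs converge to the model, and section 5 discusses the results.

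## 2. Deployments and analysis techniques

### 2.1 Flows and deployments

We take $\Psi(x,t)=\psi(x,t,\omega+t\alpha)$. The function $\psi$ is smooth, has bounded derivatives of all orders, and has period 1 in its second argument. The point $\omega\in\mathbb T^d$ collects the phases of the remaining forcing frequencies. Periodic flows have $d=0$, and the stream function of Lacorata et al. (2001) has $d=1$. A closed basin corresponds to a coastline that is a fixed streamline. We put $\gamma=\sup\|\nabla u\|$.

A particle at time zero is described by $z=(\omega,x)$. The map $f(z)=(\omega+\alpha,x(1))$ preserves volume. We write $A_t(z)$ for the Jacobian matrix of $x(t)$ with respect to $x(0)$.

A *chaotic sea* is a bounded $f$-invariant set $\Lambda$ of positive volume on which $f$ is ergodic and has a Lyapunov exponent $\lambda>0$. Let $\mu$ be the normalized volume on $\Lambda$. Such seas exist (Katok, 1979; Berger and Turaev, 2019). In a periodic flow, the part of a basin with positive exponent is a countable union of seas, up to zero area (Pesin, 1977).

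A *deployment* releases two drifters at time zero at $x$ and $x+\delta_0\xi$. The law of $(z,\xi)$ does not depend on $\delta_0$, and we require three things:

- $z$ has a density with respect to $\mu$;
- given $z$, the vectors $\xi$ and $-\xi$ have the same law;
- $\xi$ is almost surely nonzero and not along the stable direction at $z$.

For example, $x$ may be uniform in any small patch of the sea and $\xi$ a random unit vector. The second drifter need not belong to the sea.

### 2.2 Analysis techniques

Let $R(t)$ be the separation vector of a pair, $V=dR/dt$, and $R^*(t)$ the largest value of $|R|$ up to time $t$. Let $T(\delta)$ be the first time at which $|R|\ge\delta$. For $r>1$ the doubling time is $\tau=T(r\delta)-T(\delta)$, with $\tau=\infty$ if $r\delta$ is never reached. Records have finite length, so we fix a maximum waiting time $t_m$ and define

$$\lambda(\delta)=\frac{\ln r}{\langle\min(\tau,t_m)\rangle},\qquad \nu(\delta)=\big\langle\,|V(T(\delta))|\,\big\rangle . \tag{3}$$

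The second average is over the pairs that reach $\delta$. The usual FSLE corresponds to $t_m=\infty$.

We use three facts from smooth ergodic theory (Pesin, 1977; Ledrappier and Young, 1985; Barreira and Pesin, 2007). They hold after removing an invariant null set from $\Lambda$.

**(i)** There are measurable unit vectors $e^u(z)$ and $e^s(z)$ whose directions are carried by the flow. The stretchings $a_n=\ln|A_ne^u|$ and $a_n^s=\ln|A_ne^s|$ satisfy $a_n/n\to\lambda$ and $a^s_n/n\to-\lambda$ as $n\to\pm\infty$. The angle $\theta$ between the two vectors satisfies $\ln\sin\theta(f^nz)=o(n)$. We write $a=a_1$.

**(ii)** A stable curve $W^s(z)$ and an unstable curve $W^u(z)$ pass through $z$, and $\omega$ is constant on them. Points of $W^s(z)$ approach each other like $e^{-\lambda n+o(n)}$, and the same holds on $W^u(z)$ backward in time.

There is a $C^2$ diffeomorphism $H_z$ from the line $\mathbb Re^u(z)$ onto $W^u(z)$, measurable in $z$, with $H_z(v)=x+v+O(|v|^2)$. In unit time the flow carries $H_z(v)$ to $H_{fz}(A_1v)$ (Kalinin and Sadovskaya, 2017, Theorem 2.5 and Corollary 2.6). For $v$ in a bounded set and $t\le0$, the trajectories of $x$ and $H_z(v)$ are within $C|v|e^{\lambda t/2}$ of each other, with $C$ depending on $z$ and on the set.

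**(iii)** Let $Z\subset\Lambda$ have full measure. For almost every $z$, almost every point of $W^u(z)$ belongs to $Z$. Let $\Lambda_2$ be the set of pairs $(z,z')$ in $\Lambda$ with the same $\omega$, with normalized measure $\mu_2\propto d\omega\,dx\,dx'$. For a set of pairs of positive $\mu_2$-measure, $W^s(z)$ meets $W^u(z')$ at a point of $Z$. Both statements express the absolute continuity of the two families of curves.

Finally, we call the sea *arithmetic* if for some $k\ne0$ there is a measurable function $g$ on $\Lambda_2$, not almost everywhere zero, with

$$g(fz,fz')=e^{ik[a(z)-a(z')]}\,g(z,z'). \tag{4}$$

In that case the stretchings of two different particles remain locked together modulo $2\pi/k$.

## 3. The filament model

A model pair is a point $(z,v)$ with $v=s\,e^u(z)$ and $s\neq0$. At time zero its particles are at $x$ and $H_z(v)$, on the same unstable filament. We follow them with the full equation (1) for all $t\in\mathbb R$. By (ii), their separation vanishes as $t\to-\infty$, and a unit time step acts as $\hat f(z,v)=(fz,A_1v)$. The infinite measure

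$$dm=d\mu(z)\,\frac{ds}{2|s|}$$

is invariant under $\hat f$ and under dilations of $v$.

Let $N(z,v)$ be the first integer $n\in\mathbb Z$ with $|A_nv|>1$. The set $Y=\{N=0\}$ meets each $\hat f$-orbit exactly once. To compute its measure, put $b=\sup_{n\le0}a_n$ and $b^-=\sup_{n<0}a_n=(b-a)\circ f^{-1}$. Over $z$, the set $Y$ is the interval $0<\ln|s|\le-b^-$, whose length is

$$\max(-b^-,0)=b-b^-=a\circ f^{-1}+(b-b\circ f^{-1}).$$

This length is at most $\gamma$, so the last bracket is bounded. Its Birkhoff sums telescope, so its mean is zero. Hence $m(Y)=\int a\,d\mu=\lambda$.

The *filament model* is the probability $Q=m|_Y/\lambda$, and $Q[\cdot]$ denotes its averages. For $\hat f$-invariant quantities, any other set meeting each orbit once gives the same averages. These averages are therefore invariant under dilations.

Let $w\ge0$ satisfy $w(z,v,t+1)=w(\hat f(z,v),t)$. Since the images of $Y$ tile the space,

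$$Q\Big[\int_{-\infty}^{\infty}w\,dt\Big]=\frac1\lambda\int_0^1dt\int w\,dm . \tag{5}$$

**Accessible scales.** Let $\delta_{\max}$ be the supremum of the scales reached by $Q$-almost every pair. We show that it is positive. Choose $\ell_0>0$ and a set $P$ of positive measure such that $|H_z(v)-x|\ge|v|/2$ for $z\in P$ and $|v|\le\ell_0$.

Suppose that pairs of positive measure never exceed the separation $\delta$. Then, for a set of $z$ of positive measure, their second particles form a subset $B$ of $W^u(z)$ of positive length. By (iii), $B$ has a density point $y\in\Lambda$ that visits $P$ infinitely often. All trajectories from $B$ stay within $2\delta$ of the trajectory of $y$.

In the coordinates $H_y$ and $H_{f^ny}$, the map $f^n$ is linear, with expansion tending to infinity. The fraction of the interval $|v|\le\ell_0$ filled by $f^nB$ therefore tends to 1. At a late visit to $P$, some point of $f^nB$ has $\ell_0/2\le|v|\le\ell_0$, which gives $2\delta\ge\ell_0/4$. Thus $\delta_{\max}\ge\ell_0/8$.

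From now on $r\delta<\delta_{\max}$.

**The FSLE.** For each pair, $\min(\tau,t_m)$ is the length of the set of times at which

$$\delta\le R^*(t)<r\delta,\qquad R^*(t-t_m)<\delta . \tag{6}$$

Applying (5) to the indicator of (6), we find that the FSLE of the model is given by (2), with

$$L(\delta)=\int_0^1dt\int d\mu(z)\int_{\{s:\ (6)\text{ holds}\}}\frac{ds}{2|s|}. \tag{7}$$

For $t_m=\infty$ the second condition in (6) drops out. The set $\{R^*<\delta\}$ is the local unstable manifold of size $\delta$, that is, the set of points whose whole past stays within $\delta$ of the reference particle. So $L(\delta)$ is the mean logarithmic length gained by this manifold when $\delta$ is increased to $r\delta$. If this length is infinite, (2) holds with $\lambda(\delta)=0$.

**The LSF.** Take $t_m=\infty$ and assume $L(\delta)<\infty$. Let $\langle\cdot\rangle_\delta$ denote the average over the region (6) with respect to $dt\,dm/L(\delta)$. The function $R^*$ is locally Lipschitz and nondecreasing. The change of variable $\delta'=R^*(t)$ gives, for almost every pair,

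$$\int_{(6)}\dot R^*\,dt=(r-1)\delta,\qquad \int_{(6)}|V|\,\dot R^*\,dt=\int_\delta^{r\delta}|V(T(\delta'))|\,d\delta' .$$

Applying (5) to both integrals and using (2), we obtain

$$\frac1{(r-1)\delta}\int_\delta^{r\delta}\nu(\delta')\,d\delta'=\kappa\,\frac{r-1}{\ln r}\,\delta\,\lambda(\delta),\qquad \kappa=\frac{\langle|V|\dot R^*\rangle_\delta}{\langle\dot R^*\rangle_\delta^2}. \tag{8}$$

Since $|V|\ge\dot R^*\ge0$, the Cauchy–Schwarz inequality gives $\kappa\ge1$. Equality requires almost all pairs to cross the range $[\delta,r\delta]$ radially at one constant speed.

**Small scales.** By dilation invariance we may replace $v$ by $\delta v$. By (ii), the separation of the pair $(z,\delta v)$, divided by $\delta$, tends to $A_tv$ as $\delta\to0$, uniformly on every half-line $(-\infty,K]$.

For this linear history, the probability that $T$ jumps at a given level does not depend on the level, again by dilation invariance. It must be zero, because a monotone process has at most countably many fixed discontinuities. Hence $\tau$ converges in law to the linear doubling time.

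For the linear history $R^*$ is proportional to $|s|$, so (7) with $t_m=\infty$ equals $\ln r$. The mean linear doubling time is therefore $\ln r/\lambda$, and

$$\lim_{t_m\to\infty}\ \lim_{\delta\to0}\lambda(\delta)=\lambda\qquad\text{for every }r>1. \tag{9}$$

## 4. Comparison between drifter pairs and model

We call a scale $\delta<\delta_{\max}$ *regular* if $T$ is continuous at $\delta$ with $Q$-probability one. All but countably many scales below $\delta_{\max}$ are regular.

**Theorem.** *Fix a chaotic sea, a deployment, and regular scales $\delta$ and $r\delta$. The joint law of $\tau$ and $V(T(\delta))$ for the real pairs converges to its law under $Q$ in the following senses.*

*a) It always converges when $\ln\delta_0$ is uniformly distributed on $[-\ell,0]$ and $\ell\to\infty$.*

*b) If the sea is not arithmetic, it converges as $\delta_0\to0$, with no averaging.*

*c) If the flow is periodic, either it converges with no averaging, or $a+\beta\circ f-\beta\in c\mathbb Z$ for some $c>0$ and some measurable $\beta$. In the second case it converges when $\ln\delta_0$ is uniform on an interval of length $c$ that moves to $-\infty$. The number $c$ does not depend on the deployment.*

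*In each case the LSF, and the FSLE with any $t_m<\infty$, converge to those of the model. For fixed-time statistics we have instead:*

*d) If the sea is not arithmetic, there is a set $J$ of positive integers of density one such that, for all $0<\delta<\delta'<\delta_{\max}$,*

$$\lim_{\delta_0\to0}\ \sup_{\lfloor t\rfloor\in J}\ \mathrm{Prob}\{T(\delta)\le t<T(\delta')\}=0 . \tag{10}$$

We prove convergence of whole histories. Let $\mathcal C$ be the space of continuous functions $\mathbb R\to\mathbb R^4$ vanishing at $-\infty$, with a metric for uniform convergence on each half-line $(-\infty,K]$.

The history of a model pair is $p(z,v)=(R,V)(N+\cdot)$, which is $\hat f$-invariant. For fixed $z$ and fixed sign of $s$, it is left-continuous in $|s|$ by (ii). It is continuous except at the countably many values where $N$ jumps.

For a real pair, split $\xi=\xi^u+\xi^s$ along $e^u$ and $e^s$, and put $v=\delta_0\xi^u$. Extend its history to negative times by joining it linearly to zero on $[-1,0]$, and shift it by the same $N(z,v)$.

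At regular scales, $T$ and $V(T)$ are continuous functions on $\mathcal C$ at $Q$-almost every history. Also, $\min(\tau,t_m)$ and $V$ are bounded. For a), b) and c) it therefore suffices to prove convergence in law in $\mathcal C$.

**Step 1: a real pair follows a model pair.** Fix a typical $(z,\xi)$ and put

$$n_0=\frac1\lambda\ln\frac1{\delta_0},\qquad \eta=\frac{\lambda}{8\gamma},\qquad n_1=\lfloor(1-\eta)n_0\rfloor,\qquad M=\delta_0^{-\eta/4}.$$

Constants $C$ may depend on $(z,\xi)$, but not on $\delta_0$. By (i), for small $\delta_0$ and $0\le k\le n\le n_0$,

$$\|A_{n-k}(f^kz)\|\le Me^{\lambda(n-k)},\qquad |A_n\xi^s|\le Me^{-\lambda n}.$$

At integer times, the real separation and that of the model pair $(z,v)$ both solve

$$R_n=A_nR_0+\sum_{k<n}A_{n-k-1}(f^{k+1}z)\,q_k(R_k),\qquad |R_0|\le M\delta_0 . \tag{11}$$

Here $q_k$ is the nonlinear part of the unit-time map. It satisfies $q_k(0)=0$ and

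$$|q_k(R)-q_k(R')|\le C\max(|R|,|R'|)\,|R-R'|.$$

We claim that $|R_n|\le2M^2\delta_0e^{\lambda n}$ for $n\le n_1$. If this holds for $k<n$, the sum in (11) is at most

$$CM^5\delta_0^2e^{2\lambda n}\le CM^3\delta_0^\eta\cdot M^2\delta_0e^{\lambda n}.$$

Since $M^3\delta_0^\eta\to0$, the claim follows by induction.

Let $d_n$ be the difference of the two separations. By (ii), $d_0=\delta_0\xi^s+O(\delta_0^2)$. Subtracting the two equations (11) gives, for $n\le n_1$,

$$|d_n|\le M\delta_0e^{-\lambda n}+CM\delta_0^2e^{\lambda n}+CM^3\delta_0e^{\lambda n}\sum_{k<n}|d_k| .$$

Sum over $n\le n_1$. The last term contributes at most $CM^3\delta_0^\eta\sum_{k\le n_1}|d_k|$ and can be absorbed on the left. Thus $\sum_{n\le n_1}|d_n|\le CM\delta_0$.

From time $n_1$ to time $(1+\eta)n_0$ we use Gronwall's inequality. It costs a factor $e^{\gamma(2\eta n_0+1)}=C\delta_0^{-1/4}$. Since $\eta\le1/8$, the two separations differ by at most $\delta_0^{1/2}$ on $[0,(1+\eta)n_0]$. Their velocities differ by at most $\gamma\delta_0^{1/2}$.

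Both histories are $O(\delta_0)$ at negative times, and $N/n_0\to1$ by (i). Their distance in $\mathcal C$ therefore tends to zero almost surely.

**Step 2: averaging over the initial separation.** Let $\Phi$ be a bounded Lipschitz function on $\mathcal C$, and put

$$F(z,h)=\tfrac12\big[\Phi(p(z,e^he^u))+\Phi(p(z,-e^he^u))\big].$$

We now forget the sign of $s$. Then $\hat f(z,h)=(fz,h+a(z))$ and $dm=d\mu\,dh$, and $F$ is $\hat f$-invariant. By Step 1 and the symmetry of $\xi$, the mean of $\Phi$ over real pairs is $G(\ln\delta_0)+o(1)$, where

$$G(\sigma)=\mathbb E\,F(z,\sigma+\ln|\xi^u|).$$

We must compare $G$ with $Q[F]$.

Regard $L^2(Q)$ as a space of $\hat f$-invariant functions. The dilations $U_\sigma F(z,h)=F(z,h+\sigma)$ form a unitary group on it. This group is ergodic, because a function fixed by it is an $f$-invariant function of $z$ alone.

Let $\chi$ be a probability density with compact support, and draw $\sigma'$ independently from it. The law of $(z,\sigma'+\ln|\xi^u|)$ has a density $\rho$ with respect to $m$. Unfolding the integral onto $Y$,

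$$\int\chi(\sigma')\,G(\sigma+\sigma')\,d\sigma'=\int\rho\,U_\sigma F\,dm=Q[\tilde\rho\,U_\sigma F],\qquad \tilde\rho=\lambda\sum_{n\in\mathbb Z}\rho\circ\hat f^n, \tag{12}$$

and $Q[\tilde\rho]=1$. By the mean ergodic theorem, the average of (12) over $\sigma\in[-\ell,0]$ tends to $Q[F]$. This average differs from the average of $G$ by $O(1/\ell)$, which proves a).

Suppose next that the group is mixing, so that (12) tends to $Q[F]$ as $\sigma\to-\infty$ for every bounded invariant $F$. Let $F^+_\epsilon(z,h)$ and $F^-_\epsilon(z,h)$ be the supremum and infimum of $F(z,h')$ over $|h'-h|<\epsilon$. They are invariant, and they are measurable by left-continuity. Take $\chi$ supported in $(-\epsilon,\epsilon)$. Then

$$Q[\tilde\rho\,U_\sigma F^-_\epsilon]\le G(\sigma)\le Q[\tilde\rho\,U_\sigma F^+_\epsilon].$$

Let $\sigma\to-\infty$ and then $\epsilon\to0$. Since $F$ is continuous in $h$ almost everywhere, $G(\sigma)\to Q[F]$. Mixing thus gives convergence with no averaging.

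**Step 3: weak limits of the dilations.** Let $z'\in\Lambda$ lie on $W^s(z)$. We first show that $a_n(z')-a_n(z)$ has a finite limit as $n\to\infty$.

The vector $y_n=A_n(z')e^u(z')$ satisfies $y_{n+1}=A_1(f^nz)y_n+j_n$. We have $|j_n|\le e^{o(n)}$, because the two Jacobians differ by at most $e^{-\lambda n+o(n)}$. Solve this recursion along $e^u(f^nz)$ and $e^s(f^nz)$. The stable component is at most $e^{o(n)}$. The unstable component is $e^{a_n(z)}$ times a partial sum of a series whose terms are at most $e^{-\lambda k+o(k)}$. Hence

$$y_n=C\,A_n(z)e^u(z)+O(e^{o(n)}).$$

Here $C\ne0$, because $y_n$ grows exponentially, and the claim follows.

Call two points *stably equivalent* if the distance between their forward $\hat f$-orbits tends to zero. We have just shown that, for $z'\in\Lambda\cap W^s(z)$, there is a number $\Delta$ such that $(z,h)$ is equivalent to $(z',h+\Delta)$ for all $h$.

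Let $\mathcal H^s\subset L^2(Q)$ consist of the functions that have a version constant on equivalence classes. This subspace is $U_\sigma$-invariant. It is closed, as one sees by taking the upper limit of an almost everywhere convergent sequence of versions.

For a continuous, compactly supported function $\varphi\ge0$ on $\mathbb T^d\times\mathbb R^2\times\mathbb R$, put $F_\varphi=\sup_n\varphi\circ\hat f^n$. The orbits of $\hat f$ are closed discrete sets, so countably many of these functions separate orbits. The algebra $\mathcal A$ generated by them and by the constants is therefore dense in $L^2(Q)$.

As $\sigma\to-\infty$, only large positive $n$ contribute to $U_\sigma F_\varphi$ at a given point. So for $F\in\mathcal A$, the values of $U_\sigma F$ at two equivalent points differ by $o(1)$. By the Banach–Saks theorem, any weak limit point of $U_\sigma F$ is an almost everywhere limit of arithmetic means along a subsequence. The upper limit of these means is constant on classes, so the limit point belongs to $\mathcal H^s$. By density,

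$$Q[F'\,U_\sigma F]\to0\quad(\sigma\to-\infty)\qquad\text{for all }F\in L^2(Q),\ F'\perp\mathcal H^s . \tag{13}$$

The same holds as $\sigma\to+\infty$. Indeed, we may replace $F$ by its component orthogonal to $\mathcal H^s$, write $Q[F'U_\sigma F]=Q[F\,U_{-\sigma}F']$, and apply (13).

For unstable curves we use the coordinate $\tilde h=h+\ln\sin\theta(z)$. By incompressibility it changes by $-a_n^s$ in $n$ steps. Backward in time $e^s$ is the expanding direction, so in this coordinate the whole argument applies to $f^{-1}$ and defines a space $\mathcal H^u$. We conclude that every weak limit point of $U_\sigma F$, as $\sigma\to-\infty$, lies in $\mathcal H=\mathcal H^s\cap\mathcal H^u$.

**Step 4: the arithmetic alternative.** The space $\mathcal H$ is closed under truncation. Choose a dense sequence of bounded functions in it, and regard the sequence as one vector-valued function $\mathbf F$.

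The periods of $h\mapsto\mathbf F(z,h)$ form a closed subgroup of $\mathbb R$. This subgroup is $f$-invariant, hence almost everywhere the same. If it is $\mathbb R$, then $\mathcal H$ contains only constants and the dilations are mixing. Suppose instead that it is $c\mathbb Z$ with $c\ge0$.

Let $Z$ be the set of $z$ for which the stable and unstable versions of $\mathbf F$ agree with $\mathbf F$ for almost every $h$. It has full measure. If two points of $Z$ lie on one stable curve or on one unstable curve, their functions $\mathbf F(z,\cdot)$ are translates of each other. By (iii), the set $E\subset\Lambda_2$ on which

$$\mathbf F(z',\cdot)=\mathbf F(z,\cdot+\beta)\quad\text{for some }\beta=\beta(z,z')$$

has positive measure. The shift $\beta$ is unique modulo $c$, and measurable. The invariance of $\mathbf F$ shows that $E$ is invariant and that

$$\beta(fz,fz')\equiv\beta(z,z')+a(z)-a(z')\pmod c .$$

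Therefore $g=\mathbf 1_Ee^{ik\beta}$ solves (4), with $k=2\pi/c$ if $c>0$ and $k=1$ if $c=0$. The sea is then arithmetic. Together with Step 2, this proves b).

For a periodic flow, fix $z$ such that $(z,z')\in E$ for a set of $z'$ of positive measure. The points $z'$ whose function is a translate of $\mathbf F(z,\cdot)$ form an invariant set, which thus has full measure. Write $\mathbf F(z',\cdot)=\mathbf F(z,\cdot+\beta(z'))$. The invariance of $\mathbf F$ now gives $a+\beta\circ f-\beta\in c\mathbb Z$.

The case $c=0$ is impossible. It would give $a_n=\beta-\beta\circ f^n$, and $a_n\to\infty$ would contradict recurrence.

So every weak limit point $F_\infty$ of $U_\sigma F$ has period $c>0$ in $h$. Its mean over a period is an $f$-invariant function of $z$, hence equal to the constant $Q[F_\infty]=Q[F]$. With $\chi$ uniform on $[0,c]$, every limit point of (12) is therefore $Q[F]$. This proves c).

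**Step 5: statistics at fixed time.** Assume that the sea is not arithmetic. By enlarging the interval $[\delta,\delta']$ we may take its endpoints regular. By the convergence of histories in b), the variables $T(\delta)-N$ and $T(\delta')-N$ are tight as $\delta_0\to0$.

Up to an arbitrarily small probability, the event in (10) thus implies $|N-n|\le K$, where $n=\lfloor t\rfloor$ and $K$ is a constant. Since $0<\ln|A_Nv|\le\gamma$, this implies

$$\big|\ln\delta_0+\ln|\xi^u|+a_n(z)\big|\le\gamma(K+1).$$

The variable $\ln|\xi^u|$ is finite, and $z$ has a density with respect to $\mu$. For bounded $t$ the probability in (10) clearly tends to zero. It is therefore enough to show that, for each $K$,

$$\pi_n=\sup_\sigma\mu\{|a_n-\sigma|\le K\}$$

tends to zero along a set of density one. A diagonal argument then gives a single set $J$.

Put $D_n=a_n(z)-a_n(z')$. The Cauchy–Schwarz inequality in $\omega$ and the positivity of the Fejér kernel give

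$$\pi_n^2\le C\,\mu_2\{|D_n|\le2K\}\le C'\int(1-K|k|)_+\Big(\int e^{ikD_n}\,d\mu_2\Big)dk .$$

For $k\ne0$, the unitary operator $g\mapsto e^{ikD_1}\,g(f\,\cdot,f\,\cdot)$ on $L^2(\mu_2)$ has no nonzero fixed vector, since (4) has no solution. By the mean ergodic theorem, the Cesàro means of the inner integral tend to zero. By dominated convergence, so do those of $\pi_n^2$. Hence $\pi_n\to0$ along a set of density one, which proves d). ∎

## 5. Discussion and conclusions

We have shown that, within a chaotic sea, the FSLE and the LSF at a finite scale are properties of the flow alone. In the limit of close release they do not depend on where in the sea the drifters start or on how the pairs are oriented. Outside the arithmetic case they do not depend on the initial separation either. For periodic flows, the only possible remaining dependence on $\ln\delta_0$ is removed by averaging over one lattice spacing. This gives the main conclusion of Lacorata et al. (2001) the status of a theorem for a general class of flows.

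Equation (2) also explains the shape of the FSLE curve. The Lyapunov exponent sets the rate at every scale, and all the scale dependence is contained in the geometric factor $L(\delta)$. A plateau at the height $\lambda$ means $L=\ln r$, the value for a straight, uniformly stretched filament. A slope $-1$, as reported for the Adriatic, would mean that $L$ grows linearly with $\delta$. Equation (8) shows that the dimensional estimate $\nu\sim\delta\lambda(\delta)$ is in general only an inequality, and it identifies the missing factor.

Result d) accounts for the contrast with relative dispersion. At most times nearly every pair has either not yet reached $\delta$ or already passed $\delta'$. An average at fixed time combines these two populations, and the pairs making their first passage through the intermediate scales carry vanishing weight. Statistics taken at fixed scale remove the spread of arrival times and recover the law $Q$.

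The results have definite limits:

- They assume a chaotic sea of positive area. We have not proved that the Adriatic stream function has one, nor checked the arithmetic condition for it.
- We give no rate of convergence in $\delta_0$. Since the Adriatic pairs started about 10 km apart, the reading of their slope given above is only an interpretation.
- For real pairs we prove convergence of the FSLE with any finite waiting time. We make no claim about exchanging the limits $\delta_0\to0$ and $t_m\to\infty$, because rare, long trapping events may dominate an untruncated mean.
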